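\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{chk}[theorem]{Finite check}
\newcommand{\Rea}{\operatorname{Re}}
\newcommand{\Ima}{\operatorname{Im}}
\newcommand{\e}{\mathrm e}
\newcommand{\pat}[1]{\texttt{#1}}

\title[Sign patterns via the maximum principle]{Sign patterns of real powers of infinite products: four conjectures of Schlosser and Zhou via the maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Padhi recently settled Conjectures 20, 21, 23 and 24 of Schlosser and Zhou, on the signs of the coefficients $c_\delta(n)$ of real powers of the products $G_7$, $Q_8$, $G_{11}$ and $Q_{12}$. We give a shorter proof from a single expansion, whose error term comes from the maximum principle.
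\begin{itemize}
\item All $n>300$ are handled by inequalities that can be checked on a calculator.
\item The threshold $8/3$ for $Q_8$ comes from comparing two terms.
\item The extremal index $897$ for $G_7$ is derived from the expansion, without computing any coefficient.
\end{itemize}
The range $n\le300$ remains a finite exact computation. We have not repeated it and quote its outcome from Padhi's paper. No other result of that paper is used.
\end{abstract}
\maketitle

\section{Introduction}
Let $P$ be one of
\[
Q_8=\frac{(q,q^7;q^8)_\infty}{(q^3,q^5;q^8)_\infty},\qquad
Q_{12}=\frac{(q,q^{11};q^{12})_\infty}{(q^5,q^7;q^{12})_\infty},\qquad
G_p=\frac{(q;q)_\infty}{(q^p;q^p)_\infty}\quad(p=7,11),
\]
and let $N=8,12,p$ respectively. Then $P=\prod_{m\ge1}(1-q^m)^{\epsilon(m)}$ for a real even character $\epsilon$ modulo $N$, which is primitive for $Q_N$ and principal for $G_p$. For real $\delta$ the coefficients of $P^\delta=\sum c_\delta(n)q^n$ are polynomials in $\delta$, given by $c_\delta(0)=1$ and
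\begin{equation}\label{eq:rec}
n\,c_\delta(n)=-\delta\sum_{k=1}^n\Big(\sum_{d\mid k}\epsilon(d)d\Big)c_\delta(n-k).
\end{equation}

\begin{conjecture}[{\cite[Conj.~21, 20, 23, 24]{SZ}}]\label{conj}
The signs of $c_\delta(0),c_\delta(1),\dots$ repeat the following patterns, where \pat{+} means $\ge0$ and \pat{-} means $\le0$.
\begin{center}\upshape
\begin{tabular}{lll@{\qquad}lll}
\toprule
$P$&$\delta$&pattern&$P$&$\delta$&pattern\\
\midrule
$Q_8$&$2$&\pat{+-++-+--+--+-++-}&$G_{11}$&$1$&\pat{+--0-+0+000}\\
&$[\beta,4]$&\pat{+-++-+--}&&$[\gamma,2]$&\pat{+--+++-+--+}\\
&$(-1,\frac{7-\sqrt{73}}2]$&\pat{+++----+}&&$3$&\pat{+-0+-0-000+}\\
&$-2$&\pat{+++++----+++----}\\
\midrule
$G_7$&$1$&\pat{+--00+0}&$Q_{12}$&$1$&\pat{+-+0-+-+-0+-}\\
&$[2,3)$&\pat{+--+++-}&&$[2,3]$&\pat{+-+--+-+-++-}\\
&$3$&\pat{+-0+00-}&&$-1$&\pat{+++++0-----0}\\
&$(3,5]$&\pat{+-++---}&&$(-1,0)$&\pat{+++++------+}\\
\bottomrule
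\end{tabular}
\end{center}
Here $\beta=2.664479\ldots$ is a root of $c_\delta(14)$ for $Q_8$, and $\gamma=1.758453\ldots$ is a root of $c_\delta(21)$ for $G_{11}$.
\end{conjecture}

\subsection*{Results}
The next four theorems are due to Padhi \cite{P}.

\begin{theorem}\label{thm:8}
For $Q_8$ the conjecture fails exactly when $\beta\le\delta<8/3$. For $8/3\le\delta\le4$ no coefficient vanishes except $c_4(3)$. For $2<\delta<8/3$ and large $n$ we have $c_\delta(n)<0$ if $n\equiv10$ and $c_\delta(n)>0$ if $n\equiv14\pmod{16}$.
\end{theorem}

\begin{theorem}\label{thm:7}
Let $\delta^*=2+\frac7\pi\arccos(\frac12-\cos\frac{3\pi}7)=4.8735075853\ldots$. For $G_7$ the polynomial $c_\delta(897)$ has exactly one root $\delta_c$ in $[4.8735,\delta^*]$, and the conjecture fails exactly when $\delta_c<\delta<5$.
\end{theorem}

\begin{theorem}\label{thm:11}
For $G_{11}$ the conjecture is true.
\end{theorem}

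\begin{theorem}\label{thm:12}
For $Q_{12}$ the conjecture fails exactly when $\delta_1<\delta<0$, where $\delta_1=-0.644113\ldots$ is the root of $c_\delta(22)$ in $(-1,0)$.
\end{theorem}

We reduce all four to the following statement about finitely many explicit polynomials.

\begin{chk}\label{chk}
For $n\le300$ the patterns hold wherever Theorems~\ref{thm:8}--\ref{thm:12} assert that they do, and for $Q_8$ on $[8/3,4]$ the only zero is $c_4(3)$. For $Q_{12}$, the polynomial $c_\delta(22)$ has the single root $\delta_1$ in $(-1,0)$ and is positive on $(\delta_1,0)$.
\end{chk}

This is decided by \eqref{eq:rec} and Sturm's theorem. We do not prove it by hand and have not rerun it; it is part of the larger exact computations reported in \cite{P}. To this extent our proof is not self-contained. Everything about $n>300$, including the failures for $Q_8$ and $G_7$, is proved below without it.

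\subsection*{The mechanism of the proof}
The function $\log|P^\delta|$, suitably normalised, is harmonic on a modular curve. Outside small discs at the cusps where it grows, it is therefore bounded by its values on one horocycle. So we can integrate along a horizontal line, pick up one residue for each disc that the line crosses, and bound the rest trivially. At the remaining cusps we need only boundedness.

This replaces several parts of \cite{P}: the Weil-representation orbits, the branch-and-bound estimates, the certified branch constants, the Farey dissection, the ball-arithmetic sweeps to $n=20000$, and all exact root isolation for $300<n\le897$.

\subsection*{Organisation}
Sections~\ref{sec:cusps} and~\ref{sec:circle} prove the expansion, and \S\ref{sec:zeros} lists the forced zeros. Sections~\ref{sec:8}--\ref{sec:12} take the four products in turn. Section~\ref{sec:comp} describes the numerical work.

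\subsection*{Relation to earlier work}
The method is a variant of the circle method of Hardy and Ramanujan \cite{HR}. It was applied to such products by Richmond and Szekeres \cite{RS}, and to their real powers by Schlosser and Zhou \cite{SZ} and by He and Li \cite{HL}, who proved parts of Theorems~\ref{thm:8} and~\ref{thm:12}. For integer powers see also \cite{W,BBHK}.

The closest work is \cite{P}. We owe to it the statements, the identification of the competing terms and their amplitudes, the monotonicity in Lemma~\ref{lem:env}, and the idea of differentiating in $\delta$ near an exponent where coefficients vanish. Each is rederived where it is needed. Our contributions are the error estimate, the uniform treatment of the four products, and Lemma~\ref{lem:897}.

\section{Transformation formulae and cusp structure}\label{sec:cusps}
Write $e(t)=\e^{2\pi it}$ and $q=e(\tau)$. Let $\kappa=\frac12,\,1,\,\frac{1-p}{24}$ for $Q_8,\,Q_{12},\,G_p$, and put
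\[
\Lambda(\tau)=2\pi i\kappa\tau+\log P(q),\qquad \bar P(t)=\prod_{m\ge1}(1-t^m)^{-|\epsilon(m)|}.
\]
Let $B_2(t)=\{t\}^2-\{t\}+\frac16$ and $E_g=q^{NB_2(g/N)/2}(q^g,q^{N-g};q^N)_\infty$ for $0<g<N$. We use two classical facts about these Siegel functions \cite[Cor.~2 and Lemma~2]{Y}, with subscripts read modulo $N$.
\begin{itemize}
\item If $V=\left(\begin{smallmatrix}h&*\\k&d\end{smallmatrix}\right)\in\Gamma_0(N)$, then $|E_g(V\tau)|=|E_{hg}(\tau)|$.
\item The order of $E_g$ at a cusp $h/k$ of $X_1(N)$ is $\frac12(k,N)B_2\big(hg/(k,N)\big)$.
\end{itemize}
Since $\e^\Lambda=\prod_{0<g<N/2}E_g^{\epsilon(g)}$, the first fact gives
\begin{equation}\label{eq:inv}
\Rea\Lambda(V\tau)=\epsilon(h)\Rea\Lambda(\tau).
\end{equation}
By the second, at a cusp with $N\nmid k$ the order of $\e^\Lambda$ is positive for $G_p$. It is zero for $Q_N$, because a primitive character sums to zero over each class modulo a proper divisor of $N$.

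\begin{lemma}\label{lem:local}
Let $k>0$, $N\mid k$, $hd\equiv1\pmod k$ and $\tau=h/k+iz/k^2$ with $\Rea z>0$. Then
\[
\log P(q)=i\theta(h/k)+\frac{2\pi\kappa z}{k^2}-\frac{2\pi\epsilon(h)\kappa}z+\epsilon(h)\log P\big(e(-d/k)\e^{-2\pi/z}\big),
\]
where, with the usual sawtooth function,
\begin{equation}\label{eq:theta}
\theta(h/k)=-\pi\sum_{j=1}^{k-1}\epsilon(j)\,((j/k))\,((jh/k)),\qquad|\theta(h/k)|\le\frac{\pi k}{12}.
\end{equation}
\end{lemma}
\begin{proof}
We have $\tau=V\tau'$ with $\tau'=-d/k+i/z$. By \eqref{eq:inv}, the holomorphic function $\Lambda(V\tau')-\epsilon(h)\Lambda(\tau')$ is an imaginary constant. This gives the formula with some real $\theta$, and $\theta$ is the limit of $\Ima\log P(e(h/k)\e^{-t})$ as $t\to0^+$.

For $\epsilon(j)\ne0$, the function $f_j(v)=\operatorname{Arg}(1-e(jh/k)\e^{-v})$ is smooth on $[0,\infty)$ and decays exponentially, and $f_j(0)=\pi((jh/k))$. By Euler--Maclaurin summation,
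\[
\sum_{l\ge0}f_j\big((j+lk)t\big)=\frac1{kt}\int_0^\infty f_j-((j/k))f_j(0)+o(1).
\]
Multiply by $\epsilon(j)$ and sum over $j$. The integrals cancel, since $f_{k-j}=-f_j$ and $\epsilon$ is even. The bound on $\theta$ follows from Cauchy--Schwarz.
\end{proof}

Fix $\delta\ne0$, with $\delta>0$ if $P=G_p$. Call a cusp $h/k$ \emph{growing} if $N\mid k$ and $\epsilon(h)\kappa\delta<0$; here $\infty=1/0$ is allowed. Put
\[
b=|\kappa\delta|,\qquad\nu=n+\kappa\delta,\qquad P(q)^{-b/\kappa}=\sum_{j\ge0}a_jq^j .
\]
Then $a_0=1$ and $a_1=b/\kappa$, and $\sum|a_j|t^j$ is majorised coefficientwise by $\bar P(t)^{|\delta|}$. At a finite growing cusp, Lemma~\ref{lem:local} reads
\begin{equation}\label{eq:local}
P(q)^\delta q^{-n}=\sum_{j\ge0}a_j\,\e^{i\delta\theta(h/k)}\,e\Big(-\frac{nh+jd}k\Big)\exp\Big(\frac{2\pi(b-j)}z+\frac{2\pi\nu z}{k^2}\Big).
\end{equation}

Let $Y\ge1/N$. The \emph{horodisc} at such a cusp is the set $\Rea(1/z)>Y$, a disc of diameter $1/(k^2Y)$ tangent to the real axis at $h/k$. At $\infty$ it is the set $\Ima\tau>Y$. These sets are disjoint, because $|h/k-h'/k'|\ge N/(kk')$.

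\begin{lemma}\label{lem:max}
Outside the horodiscs at the growing cusps, $|\e^{\delta\Lambda}|\le M:=\e^{2\pi bY}\bar P(\e^{-2\pi Y})^{|\delta|}$.
\end{lemma}
\begin{proof}
By \eqref{eq:inv}, the harmonic function $\delta\Rea\Lambda$ descends to the modular curve of $\{V\in\Gamma_0(N):\epsilon(h)=1\}$. It is bounded above near each non-growing cusp, so it extends subharmonically there. Remove the growing horodiscs from the compact curve. On the boundary of what remains, the function is at most $\log M$, by \eqref{eq:local} or by the $q$-expansion at $\infty$. Now apply the maximum principle.
\end{proof}

\section{The explicit circle method}\label{sec:circle}
\begin{lemma}\label{lem:env}
The function $\omega(t)=\sqrt{2\pi t}\,\e^{-t}I_1(t)$ increases to $1$, and
\[
-\frac1{2t^2}\le\omega(t)-1+\frac3{8t}\le\frac1{8t^2}.
\]
\end{lemma}
\begin{proof}
Poisson's integral gives $\omega(t)=\frac2{\sqrt\pi}\int_0^{2t}\sqrt{1-v/(2t)}\,\sqrt v\,\e^{-v}\,dv$, which increases with $t$. For the bounds use $1-\frac w2-\frac{w^2}2\le\sqrt{\max(1-w,0)}\le\e^{-w/2}$ for $w\ge0$.
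\end{proof}

From now on $n>300$, and $\delta$ lies in the following ranges:
\[
Q_8:\ 0.77\le|\delta|\le4,\qquad Q_{12}:\ 0.64\le|\delta|\le3,\qquad G_7:\ 1\le\delta\le5,\qquad G_{11}:\ 1\le\delta\le3.
\]
Put
\[
x=\frac{4\pi}N\sqrt{b\nu},\qquad T=\frac{8\pi^2b}{N^2}\frac{I_1(x)}x,\qquad u_n=\frac{c_\delta(n)}T,\qquad\mu_j=\sqrt{1-j/b},\qquad\Psi(\lambda)=\frac{\lambda I_1(\lambda x)}{I_1(x)}.
\]
Then $x>12$, and $u_n$ has the sign of $c_\delta(n)$. Since $\Psi(\lambda)=\sqrt\lambda\,\e^{-(1-\lambda)x}\omega(\lambda x)/\omega(x)$ and $\omega(12)>0.965$, we have
\begin{equation}\label{eq:psi}
\frac{\Psi(\lambda)}{\Psi(\lambda')}\le\sqrt{\frac\lambda{\lambda'}}\,\e^{-(\lambda'-\lambda)x}\quad(\lambda\le\lambda'),\qquad
\Psi(\lambda)\ge0.96\sqrt\lambda\,\e^{-(1-\lambda)x}\quad(\lambda x\ge12).
\end{equation}

Let $g_m$ be the number of growing cusps $h/k\in(0,1)$ with $k=mN$. Thus $g_m=\varphi(mN)$ for $G_p$ and $g_m=\varphi(mN)/2$ for $Q_N$. Summing over these cusps, define the real amplitudes
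\[
A_{m,j}=a_j\sum_h\e^{i\delta\theta(h/k)}e\Big(-\frac{nh+jd}k\Big),\qquad A=A_{1,0}.
\]
Clearly $|A_{m,j}|\le g_m|a_j|$. We write $O^*(B)$ for a quantity of modulus at most $B$.

\begin{proposition}[explicit expansion]\label{prop:exp}
\[
u_n=\sum_{m=1}^5\ \sum_{0\le j<b}A_{m,j}\Psi(\mu_j/m)+O^*(\mathcal E),\qquad\mathcal E=\frac{0.3N^2}b\,x^{3/2}\e^{-5x/6}.
\]
\end{proposition}
\begin{proof}
Take $Y=\sqrt{\nu/b}/(6N)$, which exceeds $1/N$, and $y=1/(36N^2Y)$. Then $2\pi bY=2\pi\nu y=x/12$. We have
\[
c_\delta(n)=\int_{iy}^{1+iy}P(q)^\delta q^{-n}\,d\tau .
\]
The path crosses exactly the growing horodiscs with $h/k\in(0,1)$ and $k=N,\dots,5N$, in disjoint chords. Off these chords the integrand is at most $M\e^{2\pi\nu y}$ in modulus, by Lemma~\ref{lem:max}. On a chord $\Rea(1/z)\ge Y$, so the terms of \eqref{eq:local} with $j\ge b$ together obey the same bound.

The terms with $j<b$ are holomorphic for $z\ne0$. Close each chord by the circular arc centred at $h/k$ that joins its endpoints and passes below the path, through the lower half-plane. The closed curve winds clockwise around $z=0$, and $d\tau=i\,dz/k^2$. So the $j$th exponential in \eqref{eq:local} integrates to
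\[
\frac{2\pi}{k^2}\operatorname*{Res}_{z=0}\exp\Big(\frac{2\pi(b-j)}z+\frac{2\pi\nu z}{k^2}\Big)
=\frac{2\pi}k\sqrt{\frac{b-j}\nu}\,I_1\Big(\frac{4\pi}k\sqrt{(b-j)\nu}\Big)=T\,\Psi(\mu_j/m).
\]
On the added arc $|z|$ is constant and $\Ima\tau\le y$. Hence $\Rea(1/z)=\Rea z/|z|^2\le Y$, and the terms with $j<b$ together are again at most $M\e^{2\pi\nu y}$. The radius of the arc is $\sqrt{y/(k^2Y)}=\sqrt{b/\nu}/k$. The total error in $c_\delta(n)$ is therefore at most
\[
\Big(1+2\pi\sqrt{\frac b\nu}\sum_{m=1}^5\frac{g_m}{mN}\Big)\bar P(\e^{-2\pi Y})^{|\delta|}\cdot\e^{x/6}.
\]
The factor before $\e^{x/6}$ is largest at $n=301$ and the largest $|\delta|$. There it is below $4.1$, $8.1$, $4$, $6.2$ for $Q_8$, $Q_{12}$, $G_7$, $G_{11}$. Finally $9\e^{x/6}/T\le\mathcal E$, because $\omega(x)>0.965$.
\end{proof}

Put $D=\sum_{j<b}|a_j|$. We have $g_3,g_4\le20$ and $g_5\le40$, so by \eqref{eq:psi} the terms with $m\ge3$ total at most $20D\e^{-2x/3}$. Thus
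\begin{equation}\label{eq:two}
u_n=\sum_{m=1}^2\sum_{j<b}A_{m,j}\Psi(\mu_j/m)+O^*(R),\qquad R=20D\e^{-2x/3}+\mathcal E,
\end{equation}
and
\begin{equation}\label{eq:one}
|u_n-A|\le\rho:=R+\sum_{\substack{m\le2,\ j<b\\(m,j)\ne(1,0)}}g_m|a_j|\sqrt{\mu_j/m}\;\e^{-(1-\mu_j/m)x}.
\end{equation}
Table~\ref{tab} bounds $\rho$. In each row we replace $x$ by a lower bound $x_0$, taken at $n=301$, and replace $|a_j|$, $\mu_j$, $D$, $1/b$ by their maxima. For $Q_{12}$ with $2\le\delta\le3$ we use $a_2=\delta(\delta+1)/2$.

\begin{table}[ht]
\centering
\begin{tabular}{llll@{\qquad}llll}
\toprule
$P$&$\delta$&$x_0$&$\rho<$&$P$&$\delta$&$x_0$&$\rho<$\\
\midrule
$Q_8$&$[8/3,4]$&$31.5$&$0.001$&$Q_8,Q_{12}$&$[-1,-0.98]$&$17.9$&$0.002$\\
$Q_8$&$\pm2$&$27.2$&$0.001$&$G_7$&$1$&$15.5$&$0.02$\\
$Q_8$&$[-1,-0.77]$&$16.8$&$0.004$&$G_7$&$[2,5]$&$22$&$3\cdot10^{-4}$\\
$Q_{12}$&$[2,3]$&$25.7$&$0.05$&$G_7$&$[4.8,5]$&$34$&$4\cdot10^{-7}$\\
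$Q_{12}$&$1$&$17.9$&$0.002$&$G_{11}$&$1$&$12.7$&$0.12$\\
$Q_{12}$&$[-1,-0.64]$&$14.5$&$0.025$&$G_{11}$&$[1.75,3]$&$16.9$&$0.01$\\
\bottomrule
\end{tabular}
\smallskip
\caption{Bounds valid for all $n>300$.}\label{tab}
\end{table}

\begin{lemma}[derivative in $\delta$]\label{lem:der}
We have $|\partial_\delta(u_n-A)|<1.3$ for $Q_8$ and $Q_{12}$ on $[-1,-0.98]$. For $G_7$ the same quantity is less than $0.2$ on $[2.99,3.01]$ and less than $0.001$ on $[4.87,4.88]$.
\end{lemma}
\begin{proof}
On these intervals $17<x<2\sqrt n$ and $\nu<n$, and the set of indices $j<b$ is constant. The proof of Proposition~\ref{prop:exp} writes $c_\delta(n)-AT$ as a sum of integrals and Bessel terms. Differentiate it with the contours held fixed. We claim that each bound is multiplied by at most $1.2n$.
\begin{itemize}
\item Off the chords the extra factor is $|\log P(q)|\le-\sum_{l\ge1}\log(1-\e^{-2\pi ly})\le\pi/(12y)=2\pi^2\nu/x$.
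\item On the chords and arcs, $|z|/k^2\le1/N$ and $|z|\ge k^2y\ge1/(36Y)$. The series $\sum|\partial_\delta a_j|t^j$ is majorised by $\bar P^{|\delta|}\log\bar P$. So the factor is at most
\[
|\theta|+2\pi|\kappa|\big(|z|/k^2+1/|z|\big)+\log\bar P(\e^{-2\pi Y})\le18+4x .
\]
\item The quantity $T\Psi(\mu_j/m)$ is $b-j$ times a power series in $(b-j)\nu$. Since $|\kappa|/(b-j)\le1.15$ and $I_2\le I_1$, its logarithmic derivative has modulus at most $x$. Including $a_j\e^{i\delta\theta}$, the factor is at most $18+x$.
\end{itemize}
This proves the claim. As also $|\partial_\delta\log T|\le x<0.2n$, we get $|\partial_\delta(u_n-A)|\le2n\rho$. Every term in the bound for $\rho$ decays here at least like $\e^{-x/2}$, and $n$ times each term decreases in $n$. So we may take $n=301$ and use Table~\ref{tab}.
\end{proof}

\section{Forced zeros}\label{sec:zeros}
By Euler's and Jacobi's identities, $(q;q)_\infty$ and $(q;q)_\infty^3$ are supported on the pentagonal and the triangular numbers. Reducing these modulo $p$ gives every \pat{0} in the patterns for $G_p$ and $G_p^3$.

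Andrews and Bressoud \cite{AB} proved the following. If $1\le r<k$ are coprime and of opposite parity, then the coefficients of $(q^r,q^{2k-r};q^{2k})_\infty/(q^{k-r},q^{k+r};q^{2k})_\infty$ vanish for $n\equiv r(k-r+1)/2\pmod k$. Hence $c_{-1}(4l+3)=0$ for $Q_8$, and $c_1(6l+3)=c_{-1}(6l+5)=0$ for $Q_{12}$.

In the next four sections $n>300$; smaller $n$ are covered by Finite check~\ref{chk}.

\section{The product $Q_8$: proof of Theorem~\ref{thm:8}}\label{sec:8}
Formula \eqref{eq:theta} gives
\[
\theta(\tfrac38)=0,\quad\theta(\tfrac3{16})=\theta(\tfrac5{16})=-\tfrac\pi2,\quad\theta(\tfrac18)=-\tfrac\pi4,\quad\theta(\tfrac1{16})=-\theta(\tfrac7{16})=-\tfrac\pi8,
\]
and $\theta(1-h/k)=-\theta(h/k)$ in general. For $\delta>0$ we obtain
\[
A=2\cos\frac{3\pi n}4,\qquad A_{1,1}=2\delta\cos\frac{3\pi(n+1)}4,\qquad A_{2,0}=4\cos\frac{\pi n}8\cos\frac{\pi(n+\delta)}2 .
\]

\subsection{The range $8/3\le\delta\le4$}
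If $n\not\equiv2\pmod4$, then $A$ has the required sign and $|A|\ge\sqrt2>\rho$.

Let $n\equiv2\pmod4$. Then $A=0$, while $A_{1,1}=\pm\sqrt2\,\delta$ has the required sign and $|A_{2,0}|=2\sqrt2\,|\cos(\pi\delta/2)|$. The condition $\delta\ge8/3$ says exactly that $\mu_1\ge\frac12$, so $\Psi(\mu_1)\ge\Psi(\frac12)$. By \eqref{eq:psi} and $x\ge31.5$,
\[
\frac{|A_{2,1}|\Psi(\mu_1/2)}{\Psi(\mu_1)}\le16\e^{-x/4}<0.01,\qquad
\frac R{\Psi(\frac12)}\le\frac{100\e^{-x/6}+14.4x^{3/2}\e^{-x/3}}{0.67}<0.9 .
\]
On the other hand $\sqrt2\,\delta-2\sqrt2\,|\cos(\pi\delta/2)|>1.8$, as one sees by treating $\delta\le10/3$ and $\delta\ge10/3$ separately. By \eqref{eq:two}, $c_\delta(n)$ is nonzero and has the sign of $A_{1,1}$.

\subsection{The range $2<\delta<8/3$}
Now $\mu_1<\frac12$. So for $n\equiv2\pmod4$, \eqref{eq:two} gives $u_n=(A_{2,0}+o(1))\Psi(\frac12)$ as $n\to\infty$. We have $A_{2,0}=2\sqrt2\cos(\pi\delta/2)<0$ for $n\equiv10\pmod{16}$, and the opposite value for $n\equiv14$. Both signs contradict the pattern.

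\subsection{The remaining parts}
For $\delta<0$ we have $A=2\cos\frac{\pi(n+\delta)}4$.

Let $\delta=\pm2$, so that only $j=0$ occurs. If $A\ne0$, then $|A|\ge\sqrt2>\rho$. Otherwise $A_{2,0}=\pm2\sqrt2$: for $\delta=2$ it is given above, and for $\delta=-2$ and $4\mid n$ it equals $4\cos\frac{\pi(n-2)}8$. Since $x\ge27.2$, we have $R<0.8\,\Psi(\frac12)$. The signs of $A$ and $A_{2,0}$ are those of the two patterns of length $16$.

Let $-1<\delta\le-0.77$. Then $A$ has the required sign. If $n\not\equiv3\pmod4$, then $|A|>1>\rho$. If $n\equiv3\pmod4$, then $A=\pm2\sin\frac{\pi(\delta+1)}4$, so $|A|>0.03>\rho$ for $\delta\ge-0.98$. On $[-1,-0.98]$ we have $|\partial_\delta A|>1.5$. By Lemma~\ref{lem:der}, $u_n$ and $A$ are strictly monotone there in the same direction. Both vanish at $\delta=-1$, by \S\ref{sec:zeros}, so they have the same sign. \qed

\section{The product $G_7$: proof of Theorem~\ref{thm:7}}\label{sec:7}
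For $G_p$, \eqref{eq:theta} says $\theta(h/k)=-\pi\big(s(h,k)-s(h,k/p)\big)$, where $s$ is the Dedekind sum. For $p=7$ the values of $-\theta/\pi$ at the fractions $h/k<\frac12$, in increasing order of $h$, are
\[
\tfrac1{14}(5,1,-1)\quad(k=7),\qquad\tfrac1{14}(13,3,3)\quad(k=14),\qquad\tfrac1{42}(61,29,1,-1,5,-29)\quad(k=21).
\]
These determine $A$, $A_{1,1}$, $A_{2,0}$ and $A_{3,0}$. In particular
\[
A_{2,0}=2\cos\Big(\frac{13\pi\delta}{14}+\frac{\pi n}7\Big)+4\cos\frac{\pi n}7\cos\Big(\frac{3\pi\delta}{14}+\frac{4\pi n}7\Big).
\]
Let $r\in\{0,\dots,6\}$ be the residue of $n$, and put $\phi=\pi(\delta-2r)/14$ and $w=\cos2\phi$. Adding the terms $h=2$ and $h=3$ gives
\[
A=2(-1)^r\Big(\cos5\phi+2\cos\frac{2\pi r}7\cos\phi\Big)=2(-1)^r\cos\phi\,\Big(4w^2-2w-1+2\cos\frac{2\pi r}7\Big).
\]
The quadratic is at least $\frac34$ for $r=0$. For $r\equiv\pm1,\pm2,\pm3$ it equals $4(w-w_r)(w+w_r-\frac12)$, with $w_r=\cos\frac{3\pi}7,\cos\frac\pi7,\cos\frac{5\pi}7$ respectively.

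So the zeros of $A$ on $[2,5]$ are $\delta=3$ for $r=2,4,5$, $\delta=5$ for $r=1,2,6$, and $\delta=\delta^*$ for $r=1$. Away from these, $A$ has the conjectured sign, except that $A>0$ for $r=1$ and $\delta^*<\delta<5$.

\subsection{Away from $\delta^*$}
\emph{Step 1 ($2\le\delta\le4.88$).} Bounding the factors of $A$ separately gives $|A|>0.005>\rho$, with two exceptions.
\begin{itemize}
\item Let $r\in\{2,4,5\}$ and $|\delta-3|<0.01$. Here $|\partial_\delta A|>1$, and both $u_n$ and $A$ vanish at $\delta=3$. By Lemma~\ref{lem:der} they have the same sign.
\item Let $r=1$ and $\delta>4.8$. Each factor of $|A|$ decreases on $[4.8,\delta^*]$, so $A<-10^{-6}<-\rho$ for $\delta\le4.8735$. Larger $\delta$ are treated in \S\ref{sec:window}.
\end{itemize}

\emph{Step 2 ($\delta=1$).} For $r=0,1,2,5$ the amplitude $A$ has the required sign and $|A|>1>\rho$. The other classes vanish by \S\ref{sec:zeros}.

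\emph{Step 3 ($\delta=5$).} For $r=0,3,4,5$ again $|A|>1$. For $r=1,2,6$ we have $A=0$, and also $A_{2,0}=0$ by the identity $\sin2t=2\sin t\cos t$. In these classes $A_{1,1}\approx-23.84,\ 16.50,\ -5.89$, which are the required signs. Since $\mu_1=1/\sqrt5$ and $x>34.7$, \eqref{eq:psi} gives $R+|A_{2,1}|\Psi(\mu_1/2)<4\Psi(\mu_1)$. Now use \eqref{eq:two}.

\subsection{The extremal index}\label{sec:window}
\begin{lemma}\label{lem:897}
Let $\delta\in J=[4.8735,\delta^*]$, and let $A$ be the amplitude for $r=1$. Then $u_{897}>A$, and $u_n<u_{897}$ for every other $n>300$ with $n\equiv1\pmod7$.
\end{lemma}
\begin{proof}
On $J$ we have $A_{1,1}\approx-24.549$ and $A_{2,0}=\pm\alpha$ with $\alpha\approx0.2732$. The upper sign holds for $n\equiv1\pmod{14}$ and the lower for $n\equiv8$. Put $\mu=\mu_1=0.42336\ldots$ and $\eta=\frac12-\mu=0.07663\ldots$, and let
\[
X_n=\alpha\Psi(\tfrac12),\qquad H_n=\frac{|A_{1,1}|\Psi(\mu)}{X_n}=C\e^{-\eta x}\frac{\omega(\mu x)}{\omega(x/2)},\qquad82.68<C<82.69 .
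\]
Proposition~\ref{prop:exp} gives
\[
u_n-A=X_n(\pm1-H_n+Z_n),\qquad Z_n=A_{3,0}\Psi(\tfrac13)/X_n+Z_n',
\]
where $Z_n'$ collects the error and all remaining terms. From \eqref{eq:psi} and $|A_{m,j}|\le g_m|a_j|$ we get $|Z_n|\le36\e^{-x/6}+|Z_n'|$. Moreover $|Z_n'|$ is less than $0.16$, $10^{-3}$, $2\cdot10^{-4}$, $10^{-4}$ for $x\ge34.3$, $54$, $57$, $59.3$ respectively. Hence $|Z_n|<0.3$ for all $n$ in question, $|Z_n|<0.01$ for $x\ge54$, and $|Z_n|<0.003$ for $x\ge57$.

Lemma~\ref{lem:env} gives $H_n>1.3$ for $x\le54$ and $H_n>1.03$ for $x\le57$. So $u_n<A$ if $x\le57$, and also if $n\equiv8\pmod{14}$. It remains to treat $n\equiv1\pmod{14}$ with $x>57$.

For $n=897$ and $n=911$ we have $x\approx59.3067$ and $x\approx59.7683$. Evaluating $I_1$ gives
\[
H_{897}<0.8761,\qquad H_{911}>0.8453,\qquad X_{911}<0.794X_{897}.
\]
Also $A_{3,0}\approx1.28$ at $n=897$ and $A_{3,0}\approx-0.38$ at $n=911$, so $Z_{897}>-10^{-4}$ and $Z_{911}<10^{-4}$. Therefore
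\[
u_{897}-A>0.1238X_{897},\qquad u_{911}-A<0.123X_{897}.
\]

For the other $n$, let $\xi$ be the difference between $x$ and its value at $897$. Then $\xi<-0.46$ or $\xi>0.9$. By Lemma~\ref{lem:env}, $X_n\le1.007\e^{-\xi/2}X_{897}$ and $H_n\ge0.8745\e^{-\eta\xi}$. So $u_n-A$ is either negative or at most $f(\xi)X_{897}$, where
\[
f(\xi)=1.007\,\e^{-\xi/2}\big(1.003-0.8745\,\e^{-\eta\xi}\big).
\]
This function increases for $\xi\le0$ and decreases for $\xi\ge0.1$. Finally $f(-0.46)<0.1232$ and $f(0.9)<0.121$.
\end{proof}

On $J$ we have $\partial_\delta A>0.15$, so $u_{897}$ is strictly increasing by Lemma~\ref{lem:der}. It is negative at $4.8735$ by Step~1. It is positive at $\delta^*$, where $A=0$, by Lemma~\ref{lem:897}. So it has a unique root $\delta_c$ in $J$.

For $4.8735\le\delta\le\delta_c$, Lemma~\ref{lem:897} gives $u_n\le u_{897}\le0$ for all $n>300$ with $n\equiv1\pmod7$, as the pattern requires. For $\delta_c<\delta\le\delta^*$ the pattern fails at $n=897$. For $\delta^*<\delta<5$ it fails at all large $n\equiv1\pmod7$, because $A>0$ and $\rho\to0$. \qed

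\section{The product $G_{11}$: proof of Theorem~\ref{thm:11}}\label{sec:11}
For $h=1,\dots,5$ we have $22\,s(h,11)=15,5,3,3,-5$, and $A=2\sum_{h=1}^5\cos\big(\pi\delta s(h,11)+2\pi hn/11\big)$. Its rounded values are as follows.
\begin{center}\small\setlength{\tabcolsep}{4pt}
\begin{tabular}{l*{11}{r}}
\toprule
$n\bmod11$&0&1&2&3&4&5&6&7&8&9&10\\
\midrule
$\delta=1$&$5.58$&$-6.36$&$-4.34$&$0$&$-0.94$&$3.32$&$0$&$2.76$&$0$&$0$&$0$\\
$\delta=1.75$&$2.55$&$-5.85$&$-1.87$&$4.65$&$0.97$&$5.10$&$-1.77$&$1.18$&$-2.55$&$-2.49$&$0.061$\\
$\delta=2$&$2.36$&$-4.80$&$-0.72$&$5.72$&$0.76$&$4.46$&$-3.09$&$0.176$&$-3.11$&$-2.75$&$1.00$\\
$\delta=3$&$0.94$&$-2.76$&$0$&$4.34$&$-3.32$&$0$&$-5.58$&$0$&$0$&$0$&$6.36$\\
\bottomrule
\end{tabular}
\end{center}
For $\delta=1$ and $\delta=3$, each nonzero entry has the required sign and exceeds $\rho$ in modulus. The other classes vanish by \S\ref{sec:zeros}.

We have $|\partial_\delta^2A|\le2\pi^2\sum_{h=1}^5s(h,11)^2<12$. So on $[1.75,2]$, $A$ differs from its linear interpolant by at most $6(\delta-1.75)(2-\delta)\le\min\big(0.094,\,1.5(\delta-1.75)\big)$. The second of these bounds serves for the class $10$ and the first for all other classes. Thus $A$ has the required sign and $|A|>0.06>\rho$ on $[1.75,2]$, which contains $[\gamma,2]$. \qed

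\section{The product $Q_{12}$: proof of Theorem~\ref{thm:12}}\label{sec:12}
Here $\theta(\frac5{12})=0$ and $\theta(\frac1{12})=-\frac\pi3$.

\emph{Positive $\delta$.} We have $A=2\cos\frac{5\pi n}6$ and $A_{1,1}=2\delta\cos\frac{5\pi(n+1)}6$. If $n\not\equiv3\pmod6$, then $A$ has the required sign and $|A|\ge1>\rho$. If $n\equiv3\pmod6$ and $\delta=1$, the coefficient vanishes by \S\ref{sec:zeros}.

Let $n\equiv3\pmod6$ and $2\le\delta\le3$. Then $A=0$, and $A_{1,1}=\pm\delta$ has the required sign. We have $\mu_1\ge1/\sqrt2$, $D\le10$ and $x\ge25.7$, and
\[
(\mu_1-\mu_2)x=\tfrac\pi3\big(\sqrt{\delta-1}-\sqrt{\delta-2}\big)\sqrt\nu>7.4 .
\]
Divide \eqref{eq:two} by $\Psi(\mu_1)$ and use \eqref{eq:psi}. The term $(m,j)=(1,2)$ contributes at most $12\e^{-7.4}<0.01$. The terms with $m=2$ contribute at most $40\e^{-0.207x}<0.2$, and $R$ contributes less than $0.03$. The total is less than $\delta$.

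\emph{Negative $\delta$.} Let $-1\le\delta\le-0.64$. Then $A=2\cos\frac{\pi(n+2\delta)}6$ has the required sign. If $n\not\equiv5\pmod6$, then $|A|>0.29>\rho$. If $n\equiv5\pmod6$, then $A=\pm2\sin\frac{\pi(\delta+1)}3$, so $|A|>0.04>\rho$ for $\delta\ge-0.98$. On $[-1,-0.98]$ we have $|\partial_\delta A|>2$, and both $u_n$ and $A$ vanish at $\delta=-1$. By Lemma~\ref{lem:der} they have the same sign.

This covers $[-1,\delta_1]$. On $(\delta_1,0)$ the pattern fails at $n=22$, by Finite check~\ref{chk}. \qed

\section{Computations}\label{sec:comp}
The decimal constants in \S\S\ref{sec:circle}--\ref{sec:12} are values of elementary functions and of $I_1$ at explicit points, or bounds for them on the stated intervals. They were worked out by hand and have not been certified by machine. The most delicate are those of Lemma~\ref{lem:897}, which need four significant digits.

The expansion can be compared with two numbers computed in \cite{P}.
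\begin{itemize}
\item For $G_7$ at $\delta^*$ we find $u_{897}\approx3.155\cdot10^{-15}$ and $\partial_\delta A\approx0.15151$. So $\delta^*-\delta_c\approx2.08\cdot10^{-14}$, in agreement with the value $\delta_c=4.87350758538673426\ldots$ found there.
\item For $Q_8$ with $\delta=2.66448$ and $n=1\,000\,010$, \eqref{eq:two} gives $u_n\approx-0.1898\,\Psi(\frac12)$, while $T\Psi(\frac12)\approx3.024\cdot10^{388}$. This recovers the example $c_\delta(n)<-5.7\cdot10^{387}$.
\end{itemize}

The only machine computation on which the theorems depend is Finite check~\ref{chk}. According to \cite{P}, it was carried out in exact arithmetic, up to bounds between $310$ and $897$ depending on the case. The intervals of $\delta$ were checked there by two independent programs.

\end{document}
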